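\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{theorem2}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathfrak o}
\newcommand{\pp}{\mathfrak p}
\newcommand{\kk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\X}{\mathbf X}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cP}{\mathcal P}
\newcommand{\sB}{\mathsf B}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
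\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\sS}{\mathsf S}
\newcommand{\sV}{\mathsf V}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\SL}{\mathbf{SL}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\gr}{gr}
\newcommand{\cInd}{c\text{-}\operatorname{Ind}}

\begin{document}

\title[Unicity of types for Bernstein components of $\SL_N$]{On the unicity of types for the Bernstein components of special linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a non-archimedean local field of residual characteristic $p$. We study the representations of maximal compact subgroups of $\SL_N(F)$ which are typical for a Bernstein component, supercuspidal or not. For every essentially tame component, and for every component when $p\nmid N$, we give a necessary and sufficient condition for all of these representations to come from semisimple types, and we count them when it holds. The condition fails for suitable $N$ over every $F$. We also show that types are unique for all components of $\SL_N(\Q_p)$ if and only if $N$ is divisible by neither $p$ nor $p-1$.
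\end{abstract}
\maketitle

\section{Introduction}

Let $\mathcal G$ be the group of rational points of a connected reductive group over a non-archimedean local field $F$, with ring of integers $\OO$ and residue field $\kk$ of order $q$ and characteristic $p$. An irreducible representation of a compact open subgroup of $\mathcal G$ is \emph{typical} for an inertial class if every irreducible representation of $\mathcal G$ containing it belongs to that class. An \emph{archetype} for the class is a $\mathcal G$-conjugacy class of pairs $(K,\tau)$, where $K$ is a maximal compact subgroup and $\tau$ is a typical representation of $K$.

For each inertial class of $\GL_N(F)$, the semisimple types of Bushnell and Kutzko \cite{BK99} provide finitely many typical representations of $\GL_N(\OO)$, which were described by Schneider and Zink \cite{SZ}. We call these \emph{standard}. We use the same word for the constituents of their restrictions to $\SL_N(\OO)$, and for the $\GL_N(F)$-conjugates of those constituents; types for $\SL_N(F)$ were obtained by restriction in \cite{BKSL1,BKSL2,GR}. We say that \emph{unicity holds} for an inertial class of $\SL_N(F)$ if all of its archetypes are standard. Latham \cite{Lat} proved that it holds for essentially tame supercuspidal classes, and counted their archetypes.

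In this paper we remove the supercuspidality assumption. A new obstruction then appears. An inertial class $\fs$ of $\GL_N(F)$ is a formal sum of supercuspidal inertial classes $\sigma$ of groups $\GL_{N_\sigma}(F)$, which we call its \emph{factors}. Each factor has an endo-class and a ramification index $e_\sigma$. We say that $\fs$ is \emph{essentially tame} if every $e_\sigma$ is prime to $p$, and that $\sigma$ is \emph{totally ramified} if $e_\sigma=N_\sigma$. A totally ramified class is determined by its endo-class and its central character on $\OO^\times$. Multiplying the latter by a character $\alpha$ of $\kk^\times$ gives another totally ramified class $\sigma^\alpha$. We call $\fs$ \emph{exceptional} if $\fs=\sigma_1+\sigma_2+\fs_0$, where $\sigma_1,\sigma_2$ are totally ramified with different endo-classes, and
\[
\sigma_1^{\alpha}+\sigma_2^{\alpha^{-1}}+\fs_0\ \text{ is a twist of $\fs$ by a character, for every }\alpha .
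\]

\begin{theorem2}
Let $\bar\fs$ be an inertial class of $\SL_N(F)$ lying below $\fs$. Suppose that $\fs$ is essentially tame, or that $p\nmid N$. Then unicity holds for $\bar\fs$ if and only if $\fs$ is not exceptional. In that case $\bar\fs$ has exactly $Nc_\fs/|\Gamma_\fs|$ archetypes, where $c_\fs$ is the number of standard representations of $\SL_N(\OO)$ attached to $\fs$, and $\Gamma_\fs$ is the group of characters of $F^\times$ which fix every representation in every factor of $\fs$.
\end{theorem2}

A supercuspidal class $\sigma$ is never exceptional, and for it the count equals $e_\sigma$, so the theorem contains the main result of \cite{Lat}. For general linear groups, typical representations were classified by Henniart for $N=2$ \cite{Hen}, by Pa\v sk\=unas for supercuspidal classes \cite{Pas}, and by Nadimpalli in depth zero and in several other non-supercuspidal cases \cite{Nad1,Nad2}. We borrow from these papers the idea of perturbing a type, either in depth zero or in the first positive depth, as well as the passage to Levi subgroups. We index the Mackey components by positions in the building, as do Latham and Nevins \cite{LN}, and we compare semisimple characters along a line in the building, as does Dat \cite{Dat}. For $\SL_N(F)$ a perturbation is useful only if it is not a twist, and the main work is to decide when such a perturbation exists.

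The hypothesis that we really use is a weaker one, which we call rigidity (Definition \ref{def:rigid}). It can fail only if $p\mid N$ and some factor is wildly ramified, and we do not give a criterion for the classes where it fails. Nor do we classify the non-standard archetypes of an exceptional class.

As an application, we obtain results about all the classes of a given group.

\begin{theorem2}
Let $N\geq2$.
\begin{enumerate}[(i)]
\item If $p\nmid N$, then unicity holds for every inertial class of $\SL_N(F)$ if and only if $q-1$ does not divide $N$.
\item If $q>N^2$, then unicity holds for every non-supercuspidal inertial class of $\SL_N(F)$, whatever the value of $p$.
\item Unicity holds for every inertial class of $\SL_N(\Q_p)$ if and only if $N$ is divisible by neither $p$ nor $p-1$.
\end{enumerate}
\end{theorem2}

The failure cannot be repaired by allowing other covers: some principal series class of $\SL_4(\Q_3)$ has an archetype containing no cover at all (Remark \ref{rem:nocover}).

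\section{Notation}

Let $\pp=\varpi\OO$ be the maximal ideal of $\OO$. Let $V$ be an $F$-vector space of dimension $N$, and put $G=\GL(V)$ and $\bar G=\SL(V)$. For $H\subset G$ we put $\bar H=H\cap\bar G$. The stabilizer in $G$ of a lattice $L'$ is $K_{L'}$. We fix a lattice $L$ and write $K=K_L$. The maximal compact subgroups of $\bar G$ are the groups $\bar K_{L'}$. They are self-normalizing and form $N$ conjugacy classes, which are permuted transitively by $G$.

Representations are smooth and complex. A representation of a compact open subgroup \emph{occurs in} an inertial class if some irreducible representation in that class contains it.

Let $\X$ be the group of characters of $\OO^\times$. It acts by twisting, through the determinant, on inertial classes and on representations of compact subgroups. We write $\fs\chi$ and $\tau\chi$ for the twists, and $\ft\sim\fs$ if $\ft$ is a twist of $\fs$. The group $\X$ is the product of a $p$-group and the group of order $q-1$ of \emph{tame} characters. Hence:
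\begin{equation}\label{eq:orbit}
\text{a finite orbit of a subgroup of $\X$ has order dividing $(q-1)p^a$ for some $a$.}
\end{equation}
Let $[\ft]$ be the multiset of $\X$-orbits of the factors of $\ft$. Clearly
\begin{equation}\label{eq:cancel}
\ft+\fs_0\sim\ft'+\fs_0\quad\Longrightarrow\quad[\ft]=[\ft'].
\end{equation}
In particular, $\ft$ and $\ft'$ then have the same number of factors.

The inertial classes of $\bar G$ \emph{below} $\fs$ are those of the constituents of $\pi|_{\bar G}$, for $\pi$ in $\fs$. They form a single $G$-orbit, which determines $\fs$ up to twist. Similarly, two irreducible representations of $K$ have a common constituent on $\bar K$ only if they are twists of each other.

\section{The Bushnell--Kutzko theory}

\subsection{Lattice functions}

A lattice function is a decreasing, left continuous map $\Lambda$ from $\mathbb R$ to the set of lattices in $V$, with $\Lambda(t+1)=\pp\Lambda(t)$. Its jumps will always be rational. Put $\Lambda(t+)=\bigcup_{u>t}\Lambda(u)$, $\gr_tV=\Lambda(t)/\Lambda(t+)$ and $\gr V=\bigoplus_t\gr_tV$. Let $G_\Lambda$ be the stabilizer of $\Lambda$, and $G_\Lambda^+$ the kernel of its action on $\gr V$. A lattice $L'$ defines a graded $\kk[\varpi]$-submodule
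\[
\gr L'=\bigoplus_t\,(L'\cap\Lambda(t))/(L'\cap\Lambda(t+))\subset\gr V,
\]
which is free of rank $N$.

\begin{lemma}\label{lem:gr}
Any lift to $L'$ of a homogeneous basis of $\gr L'$ is a basis of $L'$ which splits $\Lambda$. One has $\gr L'=\gr L''$ if and only if $L''\in G_\Lambda^+L'$.
\end{lemma}

\begin{proof}
The lift splits $\Lambda$ because its image is a $\kk[\varpi^{\pm1}]$-basis of $\gr V$, and it spans $L'$ by successive approximation. An element of $G$ which matches two lifts of the same basis lies in $G_\Lambda^+$. The converse is clear.
\end{proof}

\subsection{Simple characters}

We use the notation of \cite{BK93}. A simple stratum $[\fA,n,0,\beta]$ gives a field $E=F[\beta]$, its centralizer $B$, an order $\fB=\fA\cap B$, an invariant $k_0=k_0(\beta,\fA)$, and subgroups $H^m\subset J^m\subset U^m_\fA$. A simple character $\theta$ of $H^1$ lies in a unique irreducible representation $\eta$ of $J^1$, which has a $\beta$-extension $\kappa$ to $J=J^0$. We allow $\beta=0$, with $\theta$ the trivial character of $U_\fA^1$. We call $\theta$ \emph{maximal} if $\fB$ is a maximal order, and we call $[E:F]$ its \emph{degree}. We need the following facts.

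\begin{enumerate}
\item[(S1)] If $\theta$ is maximal, its normalizer is $E^\times J$. This group determines $J$ and $J^1$. Two maximal simple characters in $G$ are conjugate if and only if they have the same endo-class, and they then have the same degree. A twist of a maximal simple character is a maximal simple character of the same degree. See \cite[(3.3.17), (3.5.11)]{BK93}, \cite[\S8]{BH96} and \cite[Appendix]{BKSL2}.

\item[(S2)] Let $\theta$ be maximal, and let $\fA'\subset\fA$ be a hereditary order normalized by $E^\times$. Let $\eta'$ be attached to the transfer of $\theta$ to $\fA'$. Then $\eta'$ and the restriction of $\kappa$ to $U^1_{\fA'\cap B}J^1$ induce the same irreducible representation of $U^1_{\fA'}$ \cite[(5.1.14)--(5.1.19), \S5.2]{BK93}.

\item[(S3)] Suppose that $E\neq F$ and $k_0\leq-2$. Then $H^1=U_\fB^1H^2$. Let $\mu$ range over the characters of $H^1/H^2$. If $B=E$, the $\theta\mu$ are pairwise non-conjugate simple characters for the same stratum \cite[(3.2.5), (3.3.2)]{BK93}. If $B\neq E$ and $\theta$ is maximal, then some $\theta\mu$ is a maximal simple character of degree $N$. (Apply \cite[(2.2.8), (3.2.3)]{BK93} to a derived stratum $[\fB,1,0,c]$ with irreducible characteristic polynomial.)

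\item[(S4)] Suppose that $k_0=-1$. Then $\theta=\theta_0\Psi$, where $\Psi$ is a character of $U^1_\fA/U^2_\fA$ and $\theta_0$ is a simple character attached to $\fA$ and an element $\gamma$ with $[F[\gamma]:F]<[E:F]$. Moreover $H^1=H^1(\gamma,\fA)=U^1_{\fB_\gamma}H^2$ \cite[(2.4.1), (3.1.15), (3.2.3)]{BK93}.
\end{enumerate}

\subsection{Semisimple types in $G$}\label{sec:ss}

Let $\Theta_1,\dots,\Theta_r$ be the distinct endo-classes of the factors of an inertial class of $G$. Grouping the factors by endo-class gives a decomposition $V=\bigoplus V_i$, which we choose so that $L=\bigoplus L_i$ with $L_i\subset V_i$. We call the list of pairs $(\Theta_i,\dim V_i)$ the \emph{endo-parameter} of the class. Let $P_0=M_0U_0$ be the upper triangular parabolic subgroup with $M_0=\prod\GL(V_i)$. Choose maximal simple characters $\theta_i$ in $\GL(V_i)$ of endo-class $\Theta_i$, with fields $E_i$ and lattice functions $\Lambda_i(t)=\pp_{E_i}^{\lceil e(E_i/F)t\rceil}L_i$. Put
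\[
B=\prod\End_{E_i}(V_i),\quad \fB=\prod\End_{\OO_{E_i}}(L_i),\quad \sV_i=L_i/\pp_{E_i}L_i,\quad\sB=\prod\End_{\kk_i}(\sV_i),
\]
where $\kk_i$ is the residue field of $E_i$, and let $\sG=\sB^\times$. For $x\in\Q$ put $\Lambda_x(t)=\bigoplus_i\Lambda_i(t+ix)$. The strata underlying the $\theta_i$ may be chosen so that their sum is semisimple, and the following statements then hold for every $x$.

\begin{enumerate}
\item[(T1)] There are groups $H^1_x\subset J^1_x\subset G^+_{\Lambda_x}$, normal in $J_x=\fB^\times J^1_x$, with $J_x/J_x^1=\sG$. There is a \emph{semisimple character} $\theta_x$ of $H_x^1$, which is normalized by $J_x$ and has intertwining $J_x^1B^\times J_x^1$. The group $H^1_x$ has an Iwahori decomposition with respect to $P_0$. The character $\theta_x$ is trivial on the two unipotent parts, and its restriction to $M_0$ is $\bigotimes\theta_i$. It lies in a unique irreducible representation of $J^1_x$, and this has a $\beta$-extension $\kappa_x$ to $J_x$.

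\item[(T2)] Let $\sQ=\sM\sN$ be a parabolic subgroup of $\sG$, with preimage $J_{x,\sQ}$ in $J_x$. Lift the blocks of $\sM$ to a decomposition $V=\bigoplus V^j$ into $E_i$-subspaces which splits $L$. There are $\beta$-extensions $\kappa^j$ of maximal simple characters in $\GL(V^j)$, of endo-class $\Theta_i$ when $V^j\subset V_i$, with the following property. For each irreducible cuspidal representation $\varrho=\bigotimes\varrho^j$ of $\sM$, the representation $\kappa_x\otimes\varrho$ of $J_{x,\sQ}$ is induced from a $G$-cover of the maximal simple type $\bigotimes(\kappa^j\otimes\varrho^j)$. It is therefore a type for an inertial class $\ft(\varrho)$. This gives a bijection from the cuspidal supports in $\sG$ to the inertial classes with the given endo-parameter.
\end{enumerate}

For (T1), see \cite[\S3]{Ste}, \cite[\S7]{Dat} and \cite[\S\S3--6]{HKSS}. For (T2), see \cite[\S\S7--8]{BK99}, \cite[\S5]{SZ}, \cite[\S\S6, 10]{SS} and \cite[\S6]{HKSS}. Covers are meant in the sense of \cite{BK98}. Thus a cover has Iwahori decompositions and is trivial on their unipotent parts, and its isotypic space in any smooth representation injects into the Jacquet modules \cite[(7.9)]{BK98}.

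For an irreducible representation $\rho$ of $\sG$ with cuspidal support $\varrho$, we put $\ft(\rho)=\ft(\varrho)$. Then $\kappa_x\otimes\rho$ is typical for $\ft(\rho)$.

We omit the index $x$ when it is $0$. We have $\Lambda(0)=L$, and the intertwining of $\theta$ in $K$ is $J$. So the representations $\Ind_J^K(\kappa\otimes\rho)$ are irreducible and distinct, and they are the irreducible representations of $K$ containing $\theta$. Those with $\ft(\rho)=\fs$ are the \emph{standard} representations for $\fs$. They are indexed by the choices of a partition of the multiplicity of each factor of $\fs$.

\begin{lemma}\label{lem:twist}
Whether an irreducible representation of $K$ contains $\theta$ depends only on the endo-parameter. If $\tau$ is standard for $\fs$, then $\tau\chi$ is standard for $\fs\chi$.
\end{lemma}

\begin{proof}
Let $\theta'$ be chosen for $\fs\chi$, where possibly $\chi=1$. By (S1), after conjugating by $K$ we may assume that $\theta\chi$ and $\theta'$ have the same $\Lambda$, the same $M_0$, and the same restriction to $M_0$. By (T1) they agree on the intersection of their domains, and each induces an isotypic representation of $G_\Lambda^+$. These two representations therefore have the same irreducible constituent. So $\tau\chi$ contains $\theta'$ if and only if it contains $\theta\chi$.
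\end{proof}

\subsection{Semisimple types in $\bar G$}\label{sec:bar}

We check that each standard representation of $\bar K$ is typical for a single class; compare \cite{GR}. Take $x=0$ and $(\sQ,\varrho)$ as in (T2), with $\ft(\varrho)=\fs$. Let $M=\prod\GL(V^j)$, and let $P=MU\subset P_0$ be the parabolic subgroup corresponding to $\sQ$. Put
\[
\cP=G_\Lambda^+\,(G_\Lambda\cap P\cap M_0),\qquad \lambda=\Ind_{J_\sQ}^{\cP}(\kappa\otimes\varrho).
\]
The group $\cP\subset K$ has an Iwahori decomposition with respect to $P$, and $\lambda$ is irreducible because $\cP\cap J=J_\sQ$.

Let $\lambda_M$ be the irreducible representation of $\cP_M=\cP\cap M=G_\Lambda\cap M$ induced from the maximal simple type in (T2), and let $\pi_M$ be a supercuspidal representation of $M$ containing it. By \cite[\S6.2]{BK93}, $\pi_M$ is compactly induced from an extension of $\lambda_M$, contains $\lambda_M$ once, and contains $\lambda_M\chi$ only if $\lambda_M\chi\simeq\lambda_M$. Let $\X_0\subset\X$ be the group of such $\chi$.

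\begin{proposition}\label{prop:bar}
\begin{enumerate}[(i)]
\item There are $|\Gamma_\fs|$ classes below $\fs$. For each nondegenerate character $\psi$ of a maximal unipotent subgroup, exactly one of them contains a $\psi$-generic representation.
\item Let $\nu$ be a constituent of $\lambda|_{\bar\cP}$. Then $\nu^{\cP\cap U}$ contains exactly one constituent $\nu_M$ of $\lambda_M|_{\bar\cP_M}$. This lies in a unique constituent $\bar\pi_M$ of $\pi_M|_{\bar M}$, and $\nu$ is typical for $[\bar M,\bar\pi_M]$.
\item Each standard representation of $\bar K$ is typical for one inertial class.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By the uniqueness of Whittaker models, $\pi_M|_{\bar M}$ is multiplicity free, with $|\Gamma_\fs|$ constituents. Each of them is generic, and exactly one is generic for a given character. The claim follows from the heredity of Whittaker models \cite{Rod}.

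(ii) Restrict a tensor factor of $\lambda_M$ to $\cP\cap\SL(V^j)$ and induce compactly to $\SL(V^j)$. The result embeds in the restriction of the corresponding factor of $\pi_M$, which is multiplicity free. Hence $\lambda_M|_{\bar\cP_M}$ is multiplicity free. It has $|\X_0|$ constituents $\nu_M$, and each occurs once in $\pi_M$.

Write $(J_c,\lambda_c)$ for the cover in (T2). Regard $I=\Ind_{\cP\cap P}^\cP\pi_M$ as the space of functions in $\Ind_P^G\pi_M$ supported on $P\cP$. This set lies in the open cell $PU^-$. So the image of $I$ in the Jacquet module along $U^-$ lies in a single unramified twist of $\pi_M$. As each $\lambda_c\chi$ is a cover, $\lambda\chi$ occurs in $I$ at most once, and only for $\chi\in\X_0$. For such $\chi$, some $\cP_M$-conjugate of $\lambda_c\chi$ has the same restriction to $M$ as $\lambda_c$. By the Iwahori decompositions it is intertwined with $\lambda_c$ by $1$, and so $\lambda\chi\simeq\lambda$.

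It follows that the constituents of $\lambda|_{\bar\cP}$ occur in $I$ only within a single copy of $\lambda$. This copy lies in $\Ind_{\cP\cap P}^\cP\lambda_M=\bigoplus_{\nu_M}\Ind_{\bar\cP\cap P}^{\bar\cP}\nu_M$, and is the sum of its intersections with these $|\X_0|$ summands. The intersections are permuted transitively by $\cP_M$. Since $\dim\End_{\bar\cP}(\lambda)=|\X_0|$, they are irreducible and distinct. By Frobenius reciprocity, $\nu^{\cP\cap U}$ therefore shares exactly one $\bar\cP_M$-constituent with $\pi_M$, and it is one of the $\nu_M$.

Now let $\bar\pi$ be an irreducible representation of $\bar G$ containing $\nu$, and embed it in an irreducible representation $\pi$ of $G$. After conjugating the cover by $\cP_M$, we may assume that $\nu$ contains a constituent of $\lambda_c|_{\bar J_c}$. The sum of the $\lambda_c\chi$-isotypic spaces of $\pi$ injects into $\pi_U$, because distinct twists remain distinct on $J_c\cap M$. So some irreducible subquotient of $\bar\pi_U$ shares with $\nu^{\cP\cap U}$ a constituent which meets $\lambda_c|_{\bar J_c\cap M}$. This subquotient is an unramified twist of a constituent of $\pi_M|_{\bar M}$. The shared constituent must then be $\nu_M$, and so $\bar\pi$ lies in $[\bar M,\bar\pi_M]$.

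(iii) A standard representation of $K$ for $\fs$ contains $\lambda$. So one of its $\bar K$-constituents contains some $\nu$, and the others are $K$-conjugate to that one.
\end{proof}

\section{The main results}

Exceptional classes, defined in the introduction, are those for which a certain perturbation in depth zero produces only twists. The next definition concerns perturbation in the first positive depth.

\begin{definition}\label{def:rigid}
An inertial class $\fs$ is \emph{rigid} unless it can be written as $\sigma+\fs_0$, with $\sigma$ supercuspidal, in such a way that:
\begin{enumerate}[(i)]
\item $\sigma$ contains a simple character $\theta$ with $[E:F]=N_\sigma$, $e_\sigma>1$ and $k_0\leq-2$;
\item for each character $\mu$ of $H^1/H^2$, there is a supercuspidal class $\sigma_\mu$ containing $\theta\mu$ with $\sigma_\mu+\fs_0\sim\fs$.
\end{enumerate}
\end{definition}

We show in Proposition \ref{prop:rigid} that $\fs$ is rigid if it is essentially tame or if $p\nmid N$. Everything rests on the following result, which is proved in section \ref{sec:proof}.

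\begin{theorem}\label{thm:key}
Let $\fs$ be rigid and not exceptional. Let $\tau$ be an irreducible representation of $K$ which occurs in $\fs$, and which occurs only in twists of $\fs$. Then $\tau$ is standard for $\fs$.
\end{theorem}

\begin{theorem}[The unicity of types for Bernstein components of $\SL_N(F)$]\label{thm:main}
Let $\bar\fs$ be an inertial class of $\bar G$ lying below $\fs$.
\begin{enumerate}[(i)]
\item If $\fs$ is rigid and not exceptional, then every archetype for $\bar\fs$ is standard.
\item If $\fs$ is exceptional, then $\bar\fs$ has a non-standard archetype.
\item The number of standard archetypes for $\bar\fs$ is $Nc_\fs/|\Gamma_\fs|$. For a supercuspidal class $\sigma$, this is $e_\sigma$.
\item If $p\nmid N$, then $c_\fs=\sum_\tau|\{\chi\in\X:\tau\chi\simeq\tau\}|$, where $\tau$ runs over the standard representations for $\fs$, taken up to twist.
\end{enumerate}
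\end{theorem}

\begin{proof}
(i) After conjugating by $G$, we may assume that the archetype is $(\bar K,\bar\tau)$. Some $\pi$ in $\fs$ contains $\bar\tau$. Choose an irreducible $\tau\subset\pi|_K$ containing $\bar\tau$. Any irreducible representation of $G$ containing $\tau$ has a $\bar G$-constituent in $\bar\fs$, so its class is a twist of $\fs$. Now apply Theorem \ref{thm:key}.

Part (ii) is Proposition \ref{prop:exotic} below.

(iii) There are $Nc_\fs$ conjugacy classes of standard pairs attached to $\fs$. By Proposition \ref{prop:bar}, each is an archetype for one of the $|\Gamma_\fs|$ classes below $\fs$, and $G$ permutes these classes transitively. If $\fs=\sigma$ is supercuspidal, the only standard representation is $\Ind_\cP^K\lambda$. Its restriction to $\bar K$ has $|\X_0|$ summands $\Ind_{\bar\cP}^{\bar K}\nu$ and an endomorphism algebra of dimension $|\X_0|$, so $c_\fs=|\X_0|$. In this case $\Gamma_\fs$ maps onto $\X_0$ with kernel of order $N/e_\sigma$ \cite[(6.2.5)]{BK93}.

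(iv) If $\tau\chi\simeq\tau$ then $\chi^N=1$, so $\chi$ is tame. The stabilizer of $\tau$ in $\X$ is thus cyclic, and $\tau|_{\bar K}$ is multiplicity free, of length the order of this stabilizer.
\end{proof}

\section{Proof of Theorem \ref{thm:key}}\label{sec:proof}

We shall apply the arguments below both to $G$ and to the blocks of a Levi subgroup. So, until section \ref{sec:several}, we allow $\fs$ to be an inertial class of a larger general linear group. We assume that $\tau$ is an irreducible representation of $K$, and that $\fs_0$ is a possibly zero class such that
\begin{equation}\label{eq:hyp}
\ft+\fs_0\sim\fs\quad\text{for every class $\ft$ in which $\tau$ occurs.}
\end{equation}

\subsection{Decompositions of $\cInd_K^G\tau$}

Put $\Pi=\cInd_K^G\tau$. Every nonzero Bernstein summand of $\Pi$ has an irreducible quotient, and this quotient contains $\tau$. Hence \eqref{eq:hyp} applies to the class of every irreducible subquotient of $\Pi$.

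We have $\Pi=\bigoplus_{L'}\Pi_{L'}$, where $L'$ runs over all lattices and $\Pi_{gL}=g\tau$. Let $\vartheta$ be an irreducible representation of a compact open subgroup $H$. We say that $L'$ \emph{sees} $\vartheta$ if $\Pi_{L'}$ has nonzero projection to the $\vartheta$-isotypic space of $\Pi$. By Mackey's formula, this means that $\Hom_{H\cap K_{L'}}(\vartheta,\Pi_{L'})\neq0$.

\begin{lemma}\label{lem:transfer}
Let $H,H'$ be open subgroups of a compact group $Q\subset G$, with irreducible representations $\vartheta,\vartheta'$. Suppose that $\Ind_H^Q\vartheta$ is isotypic and contains $\vartheta'$. If $L'$ sees $\vartheta$, then $gL'$ sees $\vartheta'$ for some $g\in Q$.
\end{lemma}

\begin{proof}
The $Q$-span of $\Pi_{L'}$ contains $\vartheta$, and therefore contains $\vartheta'$. This span is the sum of the $\Pi_{gL'}$ with $g\in Q$.
\end{proof}

We use the notation of section \ref{sec:ss}, for some fixed $x$. Call a nonzero representation of $\sG$ \emph{confined} if $\ft(\rho)+\fs_0\sim\fs$ for each of its constituents $\rho$. Write $\ell(\rho)$ for the number of blocks in the cuspidal support of $\rho$. By \eqref{eq:cancel}, $\ell$ is constant on the constituents of a confined representation.

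Suppose that $L'$ sees $\theta_x$. Let $\sH$ be the image of $J_x\cap K_{L'}$ in $\sG$. It acts on the nonzero space
\[
W=\Hom_{J^1_x\cap K_{L'}}(\kappa_x,\Pi_{L'}).
\]
Applying $\Hom_{J_x^1}(\kappa_x,-)$ to the $J_x$-span of $\Pi_{L'}$ gives $\Ind_\sH^\sG W$. Therefore
\begin{equation}\label{eq:confined}
\Ind_\sH^\sG W\text{ is confined.}
\end{equation}
The algebra $\sB$ acts on $\gr V$, formed with respect to $\Lambda_x$. Let $\sR(L')$ be the $\kk$-subalgebra of $\sB$ which preserves $\gr L'$. As $J_x^1$ acts trivially on $\gr V$, we have $\sH\subset\sR(L')^\times$.

\subsection{Finite groups}

We use two consequences of Mackey's formula. Let $\xi$ be a nonzero representation of a subgroup $\sH$ of a product $\sG$ of finite general linear groups.
\begin{enumerate}
\item[(a)] If $\sH$ meets a maximal unipotent subgroup trivially, then $\Ind_\sH^\sG\xi$ has a constituent in the principal series.
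\item[(b)] If $\sH$ lies in a parabolic subgroup $\sM\sN$, then each cuspidal support appearing in $\Ind_{\sH\cap\sM}^\sM\xi$ also appears in $\Ind_\sH^\sG\xi$.
\end{enumerate}
For (b), note that $\sH\cap\sM\sN^-=\sH\cap\sM$, and take $\sN^-$-invariants.

\begin{lemma}\label{lem:unip}
Let $\xi$ be a representation of a parabolic subgroup $\sQ=\sM\sN$ of a finite general linear group $\GL(\sV)$. If $\ell$ is constant on the constituents of $\Ind_\sQ^{\GL(\sV)}\xi$, then $\sN$ acts trivially on $\xi$.
\end{lemma}

\begin{proof}
Suppose not. The group $\sN$ is generated by the unipotent radicals of the maximal parabolic subgroups containing $\sQ$. Inducing and passing to a constituent, we may assume that $\sQ$ is the stabilizer of a subspace $\sV'$ and that $\xi$ is irreducible. Then $\xi$ contains a character of $\sN=\Hom(\sV/\sV',\sV')$ given by a map $y:\sV'\to\sV/\sV'$ of rank $m\geq1$, and $\xi$ is induced from the stabilizer $\sH$ of $y$.

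The group $\sH$ preserves $\ker y$ and the preimage of $\operatorname{im}y$. Apply (b) to this flag, whose middle quotient has dimension $2m$. The intersection of $\sH$ with a Levi factor is the product of the two outer blocks with
\[
\mathsf D=\left\{\begin{pmatrix}g&gz\\0&g\end{pmatrix}: g\in\GL_m,\ z\in\Mat_m\right\}\subset\GL_{2m}.
\]
So $\ell$ is constant on the constituents of $\Ind_{\mathsf D}^{\GL_{2m}}\xi_1$, for some $\xi_1$ on which $z$ acts by a nontrivial character of its trace.

Take the maximal unipotent subgroup which is block lower triangular, with mutually opposite diagonal blocks. It meets $\mathsf D$ trivially, so $\ell=2m$ by (a). Next apply (b) to $\GL_m\times\GL_m$. A representation induced from the diagonal contains every irreducible representation of the first factor, including a cuspidal one. Hence $\ell\leq m+1$, and $m=1$. Then $\Ind_{\mathsf D}^{\GL_2}\xi_1$ contains every cuspidal representation with a given central character. There is such a representation: over a field of order $q'$, the central character has $q'+1\geq3$ extensions to the nonsplit torus, of which at most two are Galois invariant. This gives $\ell=1$, a contradiction.
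\end{proof}

\begin{lemma}\label{lem:torus}
Let $\sM'\times\bl_1^\times\times\dots\times\bl_u^\times$ be a Levi subgroup of $\sG$, where the $\bl_c^\times$ are blocks of size one. Let $\bl/\kk$ be a field extension embedded in every $\bl_c$. Let $\varrho'\otimes\zeta$ be an irreducible cuspidal representation of this Levi subgroup. Suppose that $\ft(\varrho'\otimes\zeta\zeta')+\fs_0\sim\fs$ for every character $\zeta'$ of $(\prod\bl_c^\times)/\bl^\times$. Then $\bl=\bl_c$ for all $c$, and $\bl=\kk$ if $u\geq2$.
\end{lemma}

\begin{proof}
The block $c$ has a maximal simple character $\theta^c$ and a $\beta$-extension $\kappa^c$. The types $\kappa^c\otimes\alpha$ identify the characters $\alpha$ of $\bl_c^\times$ with the set $\Omega_c$ of supercuspidal classes containing $\theta^c$. If $\chi\in\X$ carries one element of $\Omega_c$ into $\Omega_c$, then ${}^g(\theta^c\chi)=\theta^c$ for some $g$. By (S1), $g$ normalizes the groups $J$ and $J^1$ of $\theta^c$. So $\chi$ acts on $\Omega_c$ by a map $\alpha\mapsto\alpha_0\cdot{}^g\alpha$. As the character group is cyclic, this map permutes the cosets of each subgroup.

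Let $\Delta$ be the group of characters of $\bl_c^\times/\bl^\times$. Varying the block $c$ alone, we see from \eqref{eq:cancel} that a coset of $\Delta$ lies in one $\X$-orbit. By the last paragraph, the coset is itself an orbit of a subgroup of $\X$. Since $|\Delta|$ is prime to $p$, it divides $q-1$ by \eqref{eq:orbit}. But $|\Delta|>q$ unless $\bl=\bl_c$. This proves the first claim.

Suppose that $u\geq2$, and vary the first two blocks by $(\alpha,\alpha^{-1})$. By \eqref{eq:cancel}, the unordered pair $\{O,O'\}$ of their $\X$-orbits does not change. If $\Omega_1$ does not lie in a single orbit, then $O\neq O'$, and each of $\Omega_1,\Omega_2$ meets both orbits. In that case $\Omega_2$ is a twist of $\Omega_1$, and
\[
|\Omega_1\cap O|=|\Omega_2\cap O'|=|\Omega_1\cap O'|.
\]
In either case, \eqref{eq:orbit} shows that $|\Omega_1|=|\bl|-1$ divides $2(q-1)p^a$. If $\bl\neq\kk$, then $(|\bl|-1)/(q-1)$ is prime to $p$ and at least $3$, which is impossible.
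\end{proof}

\begin{lemma}\label{lem:algebra}
Let $\sR$ be a unital $\kk$-subalgebra of $\sB$, and suppose that $\Ind_{\sR^\times}^\sG\xi$ is confined for some $\xi$.
\begin{enumerate}[(i)]
\item Each composition factor of the $\sR\otimes_\kk\kk_i$-module $\sV_i$ is simple over $\sR$.
\item If $\fs$ is not exceptional, then $\sR$ contains the projections onto the $\sV_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\sR=\sS\oplus\operatorname{rad}\sR$, with $\sS$ a semisimple subalgebra. Choose a composition series of each $\sV_i$, and split it into simple $\sS\otimes\kk_i$-modules $W_b$. Write $\kk_b=\kk_i$ when $W_b\subset\sV_i$. The series define a parabolic subgroup containing $\sR^\times$, with Levi factor $\sM=\prod_b\Aut_{\kk_b}(W_b)$, and $\sR^\times\cap\sM=\sS^\times$. By (b), the cuspidal supports appearing in $\Ind_{\sS^\times}^\sM\xi$ all appear in a confined representation.

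Fix a simple factor $\sS_1=\Mat_d(\bl)$ of $\sS$, and let $I$ be the set of $b$ with $\sS_1W_b\neq0$. For $b\in I$ we have $W_b=\bl_b\otimes_\bl\bl^d$, where $\bl_b$ is a compositum of $\bl$ and $\kk_b$. Fix an irreducible constituent of $\xi|_{\sS^\times}$, with component $\xi_1$ on $\sS_1^\times$, and fix the cuspidal support on the blocks outside $I$. On the remaining blocks we may use any constituent of
\[
\Xi=\Ind_{\sS_1^\times}^{\prod_{b\in I}\Aut(W_b)}\xi_1 .
\]
Suppose that $|I|\geq2$, or that $I=\{b\}$ and $\bl_b\neq\bl$. We choose complete $\bl_b$-flags in the $W_b$ whose common stabilizer in $\sS_1$ is commutative and reduced. In the first case, use opposite $\bl$-rational flags for two values of $b$. In the second case, use a flag which is opposite to its image under the Frobenius automorphism of $\bl_b/\bl$. For example, take $z\in\bl_b\smallsetminus\bl$ and the standard basis $(v_h)$, and for $j\leq d/2$ put
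\[
\mathcal F_j=\langle v_h+zv_{d+1-h}:h\leq j\rangle,\qquad \mathcal F_{d-j}=\mathcal F_j+\langle v_h:j<h\leq d-j\rangle .
\]
Refine these to complete $\kk_b$-flags, and let $C\subset\sS_1$ be their stabilizer. Then $C$ is a product of fields. It embeds in the diagonal algebra $T$ of the corresponding Borel subgroup, and the Jacquet module of $\Xi$ for this Borel subgroup contains $\Ind_{C^\times}^{T^\times}\xi_1$.

In the second case we have $\kk_b\neq\kk$, so Lemma \ref{lem:torus}, applied to each field factor of $C$, gives $C=T$. This algebra has dimension $d[\bl_b:\kk]$ over $\kk$. But a product of fields acting faithfully on $\bl^d$ has dimension at most $d[\bl:\kk]$. So the second case does not arise.

In the first case, $\Xi$ has a constituent in the principal series. As $\ell$ is constant, all of its constituents lie in the principal series. On the other hand, $\sS_1^\times$ meets $\Aut(W_b)$ trivially, so $\Xi$ contains every irreducible representation of $\Aut(W_b)$. Hence each $W_b$ is a line over $\kk_b$, and $d=1$. Lemma \ref{lem:torus} now gives $\bl=\kk_b=\kk$ for all $b\in I$. Thus $W_b$ is always simple over $\sS$, which proves (i).

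Finally, suppose that $I$ contains indices $b,b'$ belonging to different $\sV_i$. They give totally ramified factors with different endo-classes, and $\Xi$ is stable under multiplication by $(\alpha,\alpha^{-1})$ on these two blocks. So a twist of $\fs$ is exceptional, and hence so is $\fs$. If $\fs$ is not exceptional, each simple factor of $\sS$ therefore acts on a single $\sV_i$, and (ii) follows.
\end{proof}

\subsection{Case 1: one endo-class}

\begin{proposition}\label{prop:one}
Suppose that $\tau$ satisfies \eqref{eq:hyp} and occurs in a class $\ft_0$ whose factors all have the same endo-class. Suppose also that $\fs=\ft_0+\fs_0$ is rigid. Then $\tau$ contains the maximal simple character $\theta$ attached to $\ft_0$ and $L$.
\end{proposition}

\begin{proof}
Here $r=1$. We drop the index $i$, put $e=e(E/F)$, and let $\fA$ be the hereditary order of $\Lambda$. Some lattice sees $\theta$, since $\Pi$ has a quotient in $\ft_0$. For a lattice $L'$, let $t_1,t_2,\dots$ be the degrees of a homogeneous basis of $\gr L'$, and put
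\[
d_\Lambda(L')=\sum_{h<h'}(t_h-t_{h'})^2\ \in\ e^{-2}\Z_{\geq0}.
\]
Among the lattices which see $\theta$, choose $L'$ with $d_\Lambda(L')$ minimal.

\emph{Step 1: the shape of $\gr L'$.} For $t\in e^{-1}\Z$, the degree $t$ part of $\gr L'$ is $\varpi_E^{et}Y_t$ for some $\kk$-subspace $Y_t$ of $\sV$. The algebra $\sR=\sR(L')$ is the common stabilizer of the $Y_t$. Let $0=\mathcal F_0\subset\dots\subset\mathcal F_u=\sV$ be a composition series over $\sR\otimes\kk_E$, with stabilizer $\sQ=\sM\sN$. By \eqref{eq:confined} and Lemma \ref{lem:unip}, $\sN$ acts trivially on $\Ind_\sH^\sQ W$. That is,
\begin{equation}\label{eq:N}
\sN\subset\sH,\quad\text{and $\sN$ acts trivially on $W$.}
\end{equation}
Each $Y_t$ is thus stable under $\sN$, and so lies between two consecutive $\mathcal F_b$. By Lemma \ref{lem:algebra}(i), it equals one of them. Every $\mathcal F_b$ arises in this way, since $\sR$ preserves the whole series.

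Choose an $E$-decomposition $V=\bigoplus_{b=1}^u V^b$ which splits $L$ and lifts a splitting of the series. We have shown that
\[
\gr L'=\bigoplus_b\bigoplus_{t\in D_b}\gr_tV^b,\qquad e^{-1}\Z\supset D_1\supsetneq\dots\supsetneq D_u,\qquad D_b+1\subset D_b .
\]
By Lemma \ref{lem:gr}, $L'\in U_\fA^1L''$ for a lattice $L''$ which is split by the $V^b$. The degrees of a homogeneous basis in the block $b$ are the $e$ elements of $D_b\smallsetminus(D_b+1)$, taken with equal multiplicities. Their mean $m_b$ satisfies $m_b-m_1=|D_1\smallsetminus D_b|/e$, which is at least $1/e$ for $b>1$.

\emph{Step 2: $u=1$.} Suppose that $u>1$. Let $z\in B^\times$ act by $\varpi_E^{-1}$ on $V^1$ and trivially on the other $V^b$. Then $\fA'=\fA\cap{}^z\fA$ is a hereditary order normalized by $E^\times$. The image of $U^1_{\fA'\cap B}$ in $\sG$ is the unipotent radical of the stabilizer of $\mathcal F_1$, and so lies in $\sN$. By \eqref{eq:N}, $L'$ sees the restriction of $\kappa$ to $U^1_{\fA'\cap B}J^1$. By (S2), applied to both $\fA$ and ${}^z\fA$, this restriction induces an irreducible representation of $U^1_{\fA'}$ containing ${}^z\theta$. Lemma \ref{lem:transfer} gives $g\in U^1_{\fA'}$ such that $z^{-1}gL'$ sees $\theta$.

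The group $U^1_{\fA'}$ contains $U_\fA^1$ and fixes $z\Lambda$, so $d_\Lambda(z^{-1}gL')=d_{z\Lambda}(L'')$. Passing from $\Lambda$ to $z\Lambda$ adds $1/e$ to the degrees in $V^1$. Hence
\[
d_{z\Lambda}(L'')-d_\Lambda(L')=\sum_{b>1}\dim V^1\dim V^b\left(\frac1{e^2}-\frac{2(m_b-m_1)}e\right)<0 .
\]
This contradicts the choice of $L'$. So $u=1$, and we write $D=D_1$.

\emph{Step 3: $D$ has no gap.} Suppose that $t\in D$ and $t+1/e\notin D$, so that $e>1$. We have
\[
U^1_\fA/U^2_\fA=\bigoplus_{t'\in e^{-1}\Z/\Z}\Hom_\kk(\gr_{t'}V,\gr_{t'+1/e}V),
\]
and the component at $t$ of any element of $U^1_\fA\cap K_{L'}$ is zero. Note also that $\Pi$ contains no maximal simple character of degree other than $[E:F]$, by (T2), (S1) and \eqref{eq:cancel}.

Suppose that $k_0\leq-2$. By (S3), the image in $U^1_\fA/U^2_\fA$ of an element of $H^1$ commutes with $\varpi_E$, and so vanishes if one of its components does. Thus $H^1\cap K_{L'}\subset H^2$, and $\Pi$ contains $\theta\mu$ for every character $\mu$ of $H^1/H^2$. If $B\neq E$, one of these is a maximal simple character of larger degree. If $B=E$, then $\ft_0$ is supercuspidal and \eqref{eq:hyp} shows that $\fs$ is not rigid. Both are impossible.

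Suppose that $k_0=-1$, and write $\theta=\theta_0\Psi$ as in (S4). Put $e_\gamma=e(F[\gamma]/F)$ and $Z=t+e_\gamma^{-1}\Z$. The image of an element of $H^1$ now commutes with a uniformizer of $F[\gamma]$. So the elements of $H^1\cap K_{L'}$ have zero components at all $t'\in Z$. Let $\Psi'$ be the character which is trivial on these components and agrees with $\Psi$ on the others. Then $L'$ sees $\theta_0\Psi'$.

Let $\fA''\supset\fA$ be the order of the chain $\{\Lambda(t'+1/e):t'\in Z\}$. The transfer $\theta_0''$ of $\theta_0$ to $\fA''$ is maximal. The elements of $U^1_{\fA''}$ have zero components outside $Z$, so $\Psi'$ is trivial on $U^1_{\fA''}$. By (S2), $\Ind_{H^1}^{U_\fA^1}\theta_0$ is isotypic and contains $\theta_0''$, and the same is therefore true of its twist by $\Psi'$. So $\Pi$ contains $\theta_0''$, whose degree is less than $[E:F]$. This is again impossible.

Thus $D=\{t\in e^{-1}\Z:t\geq t_0\}$ for some $t_0$, and Lemma \ref{lem:gr} gives $L'=\Lambda(t_0)\in E^\times L$. As $E^\times$ normalizes $\theta$, the lattice $L$ sees $\theta$. Since $H^1\subset K$, this says that $\tau$ contains $\theta$.
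\end{proof}

\subsection{Case 2: several endo-classes}\label{sec:several}

Let $\tau$ and $\fs$ be as in Theorem \ref{thm:key}. Write $\fs=\sum\fs_i$ according to endo-classes, and use the notation of section \ref{sec:ss}.

\begin{lemma}\label{lem:far}
The lattice $L$ sees $\theta_x$ for all sufficiently large $x$.
\end{lemma}

\begin{proof}
There are irreducible representations $\pi_i$ in $\fs_i$ such that $\Ind_{P_0}^G\bigotimes\pi_i$ contains $\tau$. Hence $\tau^{K\cap U_0}$ contains some $\bigotimes\tau_i$, where $\tau_i$ is an irreducible representation of $K_{L_i}$ contained in $\pi_i$. If we replace $\pi_i$ by any other irreducible representation containing $\tau_i$, the induced representation still contains $\tau$. So $\tau_i$ satisfies \eqref{eq:hyp} with $\fs_0=\sum_{j\neq i}\fs_j$. By Proposition \ref{prop:one}, it contains $\theta_i$.

Thus $\tau$ has a nonzero vector which is fixed by $K\cap U_0$ and transforms by $\bigotimes\theta_i$. For large $x$, the group $H_x^1\cap U_0^-\subset G^+_{\Lambda_x}\cap U_0^-$ lies in the kernel of $\tau$. By the Iwahori decomposition, our vector then transforms by $\theta_x$ under $H^1_x\cap K$.
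\end{proof}

We now decrease $x$ to $0$. Call $x$ \emph{good} if some lattice in $G^+_{\Lambda_x}L$ sees $\theta_x$.

\begin{lemma}\label{lem:step}
Let $x'\in\Q$, and let $x\in\Q$ be so close to $x'$ that $G^+_{\Lambda_y}$ is constant for $y$ between $x$ and $x'$, including $x$ but excluding $x'$. Then $x$ is good if and only if $x'$ is good.
\end{lemma}

\begin{proof}
Put $Q=G^+_{\Lambda_x}$. Then $G^+_{\Lambda_{x'}}\subset Q\subset G_{\Lambda_{x'}}$, and $Q=G^+_{\Lambda_{x'}}(Q\cap U')$, where $U'$ is $U_0$ if $x>x'$ and $U_0^-$ otherwise. The group $Q\cap B^\times=1+\operatorname{rad}\fB$ lies in both $J_x^1$ and $J^1_{x'}$. So, by (T1), $\theta_x$ and $\theta_{x'}$ induce isotypic representations of $Q$. They agree on the intersection of their domains, so these representations have the same irreducible constituent. Lemma \ref{lem:transfer} therefore applies in both directions. In particular, $x$ is good if $x'$ is.

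Conversely, if $x$ is good, then some $L'\in QL$ sees $\theta_{x'}$. With respect to $\Lambda_{x'}$ we have $\gr L'=g\cdot\gr L$ for some $g\in Q\cap U'$. By \eqref{eq:confined} and Lemma \ref{lem:algebra}(ii), $\gr L'$ is the direct sum of its intersections with the $\gr V_i$. It is thus determined by its successive quotients for the flag defining $U'$. These quotients are unchanged by $g$, so $\gr L'=\gr L$. By Lemma \ref{lem:gr}, $x'$ is good.
\end{proof}

\subsection{Conclusion}

On a bounded interval, the group $G^+_{\Lambda_x}$ changes only at finitely many points, all rational. Lemmas \ref{lem:far} and \ref{lem:step} therefore show that $0$ is good. The group $G_\Lambda^+$ fixes $L=\Lambda(0)$, so $L$ sees $\theta$. Hence $\tau$ contains $\theta$, and is standard. As it occurs in $\fs$, it is standard for $\fs$. This proves Theorem \ref{thm:key}.\qed

\section{The exceptional classes}

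\subsection{Non-standard archetypes}

The following construction extends Henniart's observation \cite{Hen} that $\GL_2(F)$ has additional typical representations when $q=2$.

\begin{proposition}\label{prop:exotic}
If $\fs$ is exceptional, then every class below $\fs$ has a non-standard archetype.
\end{proposition}

\begin{proof}
Write $\fs_\alpha=\sigma_1^\alpha+\sigma_2^{\alpha^{-1}}+\fs_0$. In section \ref{sec:bar}, choose $\sQ$ so that $\sigma_1$ and $\sigma_2$ correspond to the first members of the flags in $\sV_1$ and $\sV_2$. These are lines $\kk v_1$ and $\kk v_2$ in $\Lambda(0)/\Lambda(0+)$. Let $L^\sharp$ be the preimage in $\Lambda(0)$ of $\kk(v_1+v_2)$. The group $\cP$ acts on $v_1$ and $v_2$ by scalars. Let $\delta:\cP\to\kk^\times$ be their ratio, and let $\cP^\sharp=\ker\delta$. Then $\cP^\sharp$ contains $G_\Lambda^+$ and lies in $K^\sharp=K_{L^\sharp}$. The representation attached to $\fs_\alpha$ in section \ref{sec:bar} is $\lambda\otimes\alpha\delta$.

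Fix a constituent $\nu$ of $\lambda|_{\bar\cP}$. Let $\bar\tau$ be an irreducible representation of $\bar K^\sharp$ which shares a constituent with $\nu$ on $\bar\cP^\sharp$. An irreducible representation of $\bar G$ containing $\bar\tau$ contains some $\nu\otimes\alpha\delta$. By Proposition \ref{prop:bar}(ii), it lies in the class $\bar\fs_\alpha=[\bar M,\bar\pi_{M,\alpha}]$, where $\bar\pi_{M,\alpha}$ contains $\nu_M\otimes\alpha\delta$. All these classes lie below $\fs$, because $\fs_\alpha\sim\fs$.

We claim that they coincide. As $\bar\pi_M$ is generic, there are a maximal unipotent subgroup $U_M$ of $M$ and a nondegenerate character $\psi_M$ of $U_M$ such that $\Hom_{\cP\cap U_M}(\nu_M,\psi_M)\neq0$. The same holds for $\nu_M\otimes\alpha\delta$, since $\delta$ is trivial on pro-$p$ groups. Let $M^0$ be the subgroup of $M$ generated by its compact subgroups. Then $\bar\pi_{M,\alpha}$ contains $\cInd_{\bar\cP_M}^{\bar M^0}(\nu_M\otimes\alpha\delta)$, and so is $\psi_M$-generic. By heredity and Proposition \ref{prop:bar}(i), $\bar\fs_\alpha$ is independent of $\alpha$. So $\bar\tau$ is typical.

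It remains to see that $\bar\tau$ is not standard. Since $\cP=\cP^\sharp J_\sQ$, every constituent of $\lambda|_{\cP^\sharp}$ contains $\theta$. Hence $\bar\tau$ lies in an irreducible representation $\tau^\sharp$ of $K^\sharp$ containing $\theta$. Suppose that $\bar\tau$ is standard. By Lemma \ref{lem:twist}, $\tau^\sharp={}^g\tau$, where $gL=L^\sharp$ and $\tau$ is standard for some class. That class has the endo-parameter of $\theta$, so $\tau$ contains $\theta$. Thus $\tau^\sharp$ contains both $\theta$ and ${}^g\theta$. After multiplying $g$ on the left by an element of $K^\sharp$, we may assume that $g$ intertwines $\theta$. By (T1), $g\in J^1bJ^1$ for some $b\in B^\times$. As $J^1$ fixes both $L$ and $L^\sharp$, we get $L^\sharp=bL$. This is absurd, because $L^\sharp$ is not split by the $V_i$.

Conjugation by $G$ gives the result for the other classes below $\fs$.
\end{proof}

\subsection{Recognizing rigid and exceptional classes}

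\begin{proposition}\label{prop:rigid}
If $p\nmid N$, or if $\fs$ is essentially tame, then $\fs$ is rigid.
\end{proposition}

\begin{proof}
Suppose that $\fs=\sigma+\fs_0$ is as in Definition \ref{def:rigid}, with $\sigma_\mu+\fs_0=\fs\chi_\mu$. As $e_\sigma>1$, we have $1+\pp\subset H^2$. Comparing central characters shows that $\chi_\mu^N$ is tame. If $p\nmid N$, then $\chi_\mu$ is tame and preserves all endo-classes. For $\mu\neq1$ this contradicts (S1) and (S3).

Suppose now that $p\nmid e_\sigma$. Put $\xi=\theta|_{U^1_E}$ and $f=f(E/F)$. We use the bijection of \cite[\S2]{BH05} between essentially tame supercuspidal representations and isomorphism classes of admissible pairs, which is compatible with twisting. A representation containing $\theta\mu$ corresponds to a character of $E^\times$ extending $\xi\mu$. By admissibility, $\xi\mu$ does not factor through the norm to a subfield over which $E$ is ramified.

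Let $Y$ be the $p$-group of characters of $U_E^1$ which factor through $\mathbf N_{E/F}$. As $E/F$ is tame and ramified, $\mathbf N_{E/F}(U_E^2)=1+\pp$. So $Y$ embeds in the character group of $U_E^2$. By \eqref{eq:cancel}, $\sigma_\mu$ is a twist of $\sigma$. Hence $\xi\mu\in\xi^gY$ for some $g\in\Aut(E/F)$, and $g$ determines $\mu$. So the group
\[
A=\{g\in\Aut(E/F):(\xi^g/\xi)|_{U_E^2}\in Y\}
\]
has at least $q^f$ elements.

The map $g\mapsto(\xi^g/\xi)|_{U^2_E}$ is a homomorphism $A\to Y$. The inertia subgroup $A_0$ of $A$ has order prime to $p$, so it fixes $\xi|_{U_E^2}$. By coprime action, it fixes one of the extensions $\xi\mu$. That character factors through the norm to $E^{A_0}$, so $A_0=1$. Hence $|A|\leq f<q^f$, a contradiction.
\end{proof}

Together with Theorem \ref{thm:main}, this proves the first theorem of the introduction. The next result gives parts (i) and (ii) of the second.

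\begin{proposition}\label{prop:explicit}
\begin{enumerate}[(i)]
\item Let $p\nmid N$. Then $\fs$ is exceptional if and only if $\fs=\sigma_1+\sigma_2+\fs_0$, where $\sigma_1,\sigma_2$ are totally ramified with different endo-classes, $N_{\sigma_1}$ is prime to $q-1$, $N_{\sigma_1}+N_{\sigma_2}$ is divisible by $q-1$, and $\fs_0$ is fixed by all tame twists. This forces $q-1$ to divide $N$.
\item For any $p$, if $q-1$ divides $N\geq2$, then $G$ has an exceptional class.
\item If $q>N^2$, then every non-supercuspidal class is rigid and not exceptional.
\end{enumerate}
\end{proposition}

\begin{proof}
We keep the notation $\fs_\alpha$. The $q-1$ classes $\fs_\alpha$ are distinct. If $\sigma$ is totally ramified and $\chi$ is tame, then $\sigma\chi=\sigma^\alpha$ with $\alpha=\chi^{N_\sigma}$.

(i) The conditions are clearly sufficient, and for $q=2$ there is nothing more to prove. Let $q>2$, and let $\fs$ be exceptional. If $\fs_\alpha=\fs\chi$, then $\chi^N=1$, so $\chi$ is tame. Hence the $\fs_\alpha$ form a free orbit of the group of tame characters. The largest multiset contained in all of them is $\fs_0$, which is therefore fixed by this group. It follows that $\fs_\alpha=\fs\chi$ only if $\chi^{N_{\sigma_1}}=\alpha$ and $\chi^{N_{\sigma_2}}=\alpha^{-1}$. This gives the numerical conditions, and shows that $\chi^N=1$ for every tame $\chi$.

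(ii) Take $\sigma_1$ to be the trivial character and $\sigma_2$ a totally ramified class of $\GL_{N-1}(F)$ of positive depth. Then $\fs_\alpha$ is the twist of $\sigma_1+\sigma_2$ by $\alpha$.

(iii) A supercuspidal class $\sigma'$ is fixed by at most $N_{\sigma'}^2$ elements of $\X$, because an irreducible Langlands parameter of dimension $n$ has at most $n^2$ self-twists. Also, $\fs$ has at most $N/N_{\sigma'}$ factors which are twists of $\sigma'$. So at most $NN_{\sigma'}$ twists of $\fs$ have $\sigma'$ as a factor. Take $\sigma'$ to be a factor of $\fs_0$. If $\fs$ is not rigid, this gives $q\leq N(N-1)$. If $\fs$ is exceptional with $\fs_0\neq0$, it gives $q-1\leq N(N-2)$.

Suppose finally that $\fs=\sigma_1+\sigma_2$ is exceptional. A character carrying $\fs$ to $\fs_\alpha$ either fixes or exchanges the two endo-classes. If $\alpha$ and $\alpha'$ are of the same kind, then $\alpha'/\alpha=\chi^{N_{\sigma_1}}$ for some $\chi$ with $\chi^N=1$. Thus $q-1\leq2N$. With $q>N^2$ this leaves only $N=2$, $q=5$, which is excluded by (i).
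\end{proof}

\begin{remark}\label{rem:nocover}
Let $F=\Q_3$ and $\fs=\chi_1+\chi_2+\chi_3+\chi_3\varepsilon$, where the characters $\chi_i$ are distinct on $1+3\Z_3$ and $\varepsilon$ is the tame quadratic character. This class is exceptional, so the class of $\SL_4(\Q_3)$ below it has a non-standard archetype. We claim that this archetype contains no $\bar G$-cover $(J',\lambda')$ of the corresponding character of $\bar T(\Z_3)$, for any split maximal torus $T$.

Indeed, suppose that $J'\subset\bar K$. The four weights of $\bar T(\kk)$ are distinct, so $L$ is split by $T$. The factors of $\fs$ are distinct and no nontrivial twist fixes $\fs$, so $\lambda'$ occurs once in the principal series. Hence $\Ind_{J'}^{\bar K}\lambda'$ is irreducible. It is standard, because $\lambda'$ agrees with the cover in (T2) on the intersection of their domains.
\end{remark}

\subsection{The groups $\SL_N(\Q_p)$}

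Part (iii) of the second theorem of the introduction follows from part (i), Propositions \ref{prop:exotic} and \ref{prop:explicit}(ii), and the next result. The prime $2$ needs no separate treatment, since $p-1$ then divides $N$.

\begin{proposition}
If $p$ is odd and divides $N$, then some inertial class of $\SL_N(\Q_p)$ has a non-standard archetype.
\end{proposition}

\begin{proof}
Let $\X_1$ be the group of the $p$ characters of $\Z_p^\times$ of order dividing $p$. Let $E=\Q_p(\varpi_E)$, with $\varpi_E^p=p$. Put $V_1=E$ and $V=V_1\oplus V_2$, and choose a lattice $L_2$ in $V_2$. Let $\tau_2$ be a standard representation of $K_{L_2}$ for the class $\fs_0=(N/p-1)\sum_{\chi\in\X_1}\chi$. Let $\fA$ be the order of the lattice chain $\pp_E^j\oplus p^{\lceil j/p\rceil}L_2$, and take $L=(\Z_p+\pp_E^2)\oplus L_2$.

Choose a large integer $n$ prime to $2p$. Put $\beta=\varpi_E^{-n}\oplus0$ and $C=U_\fA^{(n+1)/2}$, and let $\psi_\beta$ be the character of $C$ defined by $\beta$. Extend $\psi_\beta$ to a character $\lambda_1$ of $J_1=\OO_E^\times(C\cap\GL(V_1))$. This is a maximal simple type for a totally ramified class $\sigma$.

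For $a\in\Z_p$, the norm of $1+a\varpi_E^j$ is $1+a^pp^j$ if $p\nmid j$, and $(1+ap^{j/p})^p$ otherwise. So, for large $n$, the characters $\chi\circ\det$ with $\chi\in\X_1$ are exactly the characters of $J_1$ which are trivial on $\Z_p^\times U_E^2(C\cap\GL(V_1))$. This subgroup is the stabilizer in $J_1$ of $\Z_p+\pp_E^2$. By (S3), the classes $\sigma\chi$ with $\chi\in\X_1$ are distinct.

Put $\fs=\sigma+\fs_0$ and $H=(J_1\times K_{L_2})C$. For large $n$, each $\lambda_1\chi\otimes\tau_2$ extends to a representation $\lambda^\chi$ of $H$ which is a multiple of $\psi_\beta$ on $C$. The stratum defined by $\beta$ is split, and the intertwining of $\psi_\beta$ lies in $C(\GL(V_1)\times\GL(V_2))C$ \cite[\S3]{BK99}. So $\lambda^\chi$ is a cover of $\lambda_1\chi\otimes\tau_2$ \cite[(7.2)]{BK98}, and is typical for $\sigma\chi+\fs_0=\fs\chi$. For large $n$ we also have $C\subset K$, and hence
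\[
\Ind_{H\cap K}^H(\lambda^1|_{H\cap K})=\bigoplus_{\chi\in\X_1}\lambda^\chi .
\]
Let $\tau$ be an irreducible representation of $K$ containing the irreducible representation $\lambda^1|_{H\cap K}$. Then $\tau$ occurs in exactly the $p$ classes $\fs\chi$. It is therefore not a twist of a standard representation, while its $\bar K$-constituents occur only in classes below $\fs$.

There is only one such class, because $\Gamma_\fs=1$. Indeed, a self-twist of a representation in $\sigma$ has order dividing $p$, so its restriction to $\Z_p^\times$ lies in $\X_1$. It is therefore unramified, and hence trivial, as $\sigma$ is totally ramified.
\end{proof}

\begin{thebibliography}{HKSS24}

\bibitem[BH96]{BH96} C.~J. Bushnell and G. Henniart, \emph{Local tame lifting for $\mathrm{GL}(N)$. I: Simple characters}, Publ. Math. IH\'ES \textbf{83} (1996), 105--233.

\bibitem[BH05]{BH05} C.~J. Bushnell and G. Henniart, \emph{The essentially tame local Langlands correspondence, I}, J. Amer. Math. Soc. \textbf{18} (2005), 685--710.

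\bibitem[BK93a]{BK93} C.~J. Bushnell and P.~C. Kutzko, \emph{The admissible dual of $\mathrm{GL}(N)$ via compact open subgroups}, Annals of Mathematics Studies, vol.~129, Princeton University Press, 1993.

\bibitem[BK93b]{BKSL1} C.~J. Bushnell and P.~C. Kutzko, \emph{The admissible dual of $\mathrm{SL}(N)$. I}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{26} (1993), 261--280.

\bibitem[BK94]{BKSL2} C.~J. Bushnell and P.~C. Kutzko, \emph{The admissible dual of $\mathrm{SL}(N)$. II}, Proc. London Math. Soc. (3) \textbf{68} (1994), 317--379.

\bibitem[BK98]{BK98} C.~J. Bushnell and P.~C. Kutzko, \emph{Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. (3) \textbf{77} (1998), 582--634.

\bibitem[BK99]{BK99} C.~J. Bushnell and P.~C. Kutzko, \emph{Semisimple types in $\mathrm{GL}_n$}, Compositio Math. \textbf{119} (1999), 53--97.

\bibitem[Dat09]{Dat} J.-F. Dat, \emph{Finitude pour les repr\'esentations lisses de groupes $p$-adiques}, J. Inst. Math. Jussieu \textbf{8} (2009), 261--333.

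\bibitem[GR02]{GR} D. Goldberg and A. Roche, \emph{Types in $\mathrm{SL}_n$}, Proc. London Math. Soc. (3) \textbf{85} (2002), 119--138.

\bibitem[HKSS24]{HKSS} D. Helm, R. Kurinczuk, D. Skodlerack and S. Stevens, \emph{Block decompositions for $p$-adic classical groups and their inner forms}, arXiv:2405.13713.

\bibitem[Hen02]{Hen} G. Henniart, \emph{Sur l'unicit\'e des types pour $\mathrm{GL}_2$}, appendix to C. Breuil and A. M\'ezard, Duke Math. J. \textbf{115} (2002), 205--310.

\bibitem[Lat18]{Lat} P. Latham, \emph{On the unicity of types in special linear groups}, Manuscripta Math. \textbf{157} (2018), 445--465; arXiv:1511.00642.

\bibitem[LN21]{LN} P. Latham and M. Nevins, \emph{Typical representations via fixed point sets in Bruhat--Tits buildings}, Represent. Theory \textbf{25} (2021), 1021--1048.

\bibitem[Nad17]{Nad1} S. Nadimpalli, \emph{Typical representations for level zero Bernstein components of $\mathrm{GL}_n(F)$}, J. Algebra \textbf{469} (2017), 1--29.

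\bibitem[Nad19]{Nad2} S. Nadimpalli, \emph{On classification of typical representations for $\mathrm{GL}_3(F)$}, Forum Math. \textbf{31} (2019), 917--941.

\bibitem[Pa\v s05]{Pas} V. Pa\v sk\=unas, \emph{Unicity of types for supercuspidal representations of $\mathrm{GL}_N$}, Proc. London Math. Soc. (3) \textbf{91} (2005), 623--654.

\bibitem[Rod73]{Rod} F. Rodier, \emph{Whittaker models for admissible representations of reductive $p$-adic split groups}, Proc. Sympos. Pure Math., vol.~26, Amer. Math. Soc., 1973, 425--430.

\bibitem[SZ99]{SZ} P. Schneider and E.-W. Zink, \emph{$K$-types for the tempered components of a $p$-adic general linear group}, J. Reine Angew. Math. \textbf{517} (1999), 161--208.

\bibitem[SS16]{SS} V. S\'echerre and S. Stevens, \emph{Block decomposition of the category of $\ell$-modular smooth representations of $\mathrm{GL}_n(F)$ and its inner forms}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{49} (2016), 669--709; arXiv:1402.5349.

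\bibitem[Ste05]{Ste} S. Stevens, \emph{Semisimple characters for $p$-adic classical groups}, Duke Math. J. \textbf{127} (2005), 123--173.

\end{thebibliography}

\end{document}
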